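# The nodal universality conjecture for quantum graphs is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Band and Berkolaiko conjectured that the nodal surplus of a metric graph with rationally independent edge lengths becomes Gaussian as the first Betti number grows. We disprove this. For fixed $m\ge3$, the complete bipartite graphs $K_{m,n}$ have an explicit non-Gaussian limit law, for every choice of rationally independent lengths. The Gaussian law does hold if $m\to\infty$ with $m\le n^c$. The conjecture also fails for simple planar cubic graphs with almost equal edge lengths, and on one such sequence other choices of lengths give an infinite-dimensional family of limit laws. Finally, we disprove the Alon–Band conjecture on the range of the Neumann surplus.

## 1. Introduction

Let $\Gamma$ be a compact connected metric graph with $E$ edges, no vertices of degree two, and first Betti number $\beta$. We consider the Laplacian with standard (continuity and Kirchhoff) vertex conditions. An eigenfunction $f$ is *generic* if its eigenvalue is simple and it vanishes at no vertex. Let $N(f)$ be the number of eigenvalues below that of $f$. The *nodal surplus* and the *Neumann surplus* are
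$$\sigma=\#\{f=0\}-N(f),\qquad \omega=\#\{\text{zeros of }f'\text{ inside edges}\}-N(f).$$

Hofmann and Kennedy [HK] proved interlacing inequalities for spectral minimal partitions whose index shifts match the known bounds on $\sigma-\omega$. Those bounds, like $0\le\sigma\le\beta$ [GSW, Be], describe extreme cases. The central question about the nodal count concerns its typical behaviour.

### Previous results

If the edge lengths are rationally independent, each value of $\sigma$ has a limiting frequency among generic eigenfunctions. This makes $\sigma$ a random variable, symmetric about $\beta/2$ [ABB1, Theorem 2.1]. Extending a prediction of Gnutzmann, Smilansky and Weber [GSW], Alon, Band and Berkolaiko formulated the following.

**Nodal universality conjecture** [ABB2, Conjecture 3.1]. *For every sequence of graphs with $\beta\to\infty$ and arbitrary rationally independent lengths, $(\sigma-\beta/2)/\sqrt{\operatorname{Var}\sigma}$ converges in law to a standard Gaussian. Moreover, $\operatorname{Var}\sigma\asymp\beta$.*

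The conjecture is proved for graphs with disjoint cycles [ABB1] and for stowers and mandarins [ABB2]. It was tested numerically on many other families [ABB2], and is still stated as a conjecture in the 2026 survey [BeGn, §4.3.1]. Alon, Mikulincer and Urschel [AMU] refuted an analogue for matrices on signed discrete graphs using the Gaussian orthogonal ensemble. Their result does not apply to metric graphs.

### New results

Write $X=(2\sigma-\beta)/\sqrt\beta$. We say that a sequence of metric graphs has **limiting variance $S$** if
$$X\Rightarrow\sqrt S\,Z\qquad\text{and}\qquad \mathbb EX^2\to\mathbb ES,$$
where $S$ is a bounded positive random variable and $Z$ is an independent standard Gaussian. The standardized surplus then converges to a law with fourth moment $3\,\mathbb ES^2/(\mathbb ES)^2$. This law is Gaussian if and only if $S$ is constant.

**Theorem A.** *Give $K_{m,n}$ arbitrary rationally independent lengths and let $n\to\infty$.*

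1. *For each fixed $m\ge3$ there is a nonconstant limiting variance, namely $S=q(\zeta)$, with $q$ and $\zeta$ defined in (5) and (9). Hence the nodal universality conjecture is false.*
2. *There is an absolute constant $c>0$ such that, if $m\to\infty$ and $m\le n^c$, the limiting variance is $S=1$.*

The failure does not require vertices of large degree.

**Theorem B.** *There are simple planar cubic graphs $\Gamma_n$ with $\beta\to\infty$, and constants $0<s_-<s_+$, with the following properties.*

1. *For any rationally independent lengths with $\max_e\ell_e/\min_e\ell_e\to1$, the limiting variance is uniformly distributed on $[s_-,s_+]$.*
2. *Every probability measure on $[s_-,s_+]$ is the law of the limiting variance for some choice of rationally independent lengths on $\Gamma_n$.*

Let $\partial\Gamma$ be the set of leaves. For generic eigenfunctions with no vanishing derivative at an interior vertex, Alon and Band [AB, Theorem 2.2] proved
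$$1-\beta-|\partial\Gamma|\le\omega\le2\beta-1 .$$
They conjectured that $-1-|\partial\Gamma|\le\omega\le\beta+1$ [AB, Conjecture 2.4].

**Theorem C.** *For every $\beta\ge1$, both proved bounds are attained. Hence both conjectured bounds fail for every $\beta\ge3$.*

Theorems A and B share a mechanism. The surplus is conditionally Gaussian, but its conditional variance depends on a feature of the eigenfunction that does not average out. In Theorem A this is the vector of values at the $m$ vertices of large degree. In Theorem B it is the position of a random root edge.

We do not settle the variance clause of the conjecture. It holds for the graphs in Theorems A and B.

## 2. Preliminaries

All graphs below have no loops. For $\kappa\in(\mathbb R/2\pi\mathbb Z)^E$ with all $\sin\kappa_e\neq0$, put $c_e=\cot\kappa_e$ and $a_e=1/\sin\kappa_e$. Define a symmetric matrix $M=M(\kappa)$, indexed by the vertices, by
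$$M_{vv}=\sum_{e\ni v}c_e,\qquad M_{uv}=-\sum_{e=uv}a_e\quad(u\ne v).$$
If $\kappa_e$ is uniform, then $c_e$ is standard Cauchy and $a_e=s_e\sqrt{1+c_e^2}$, where $s_e$ is an independent fair sign.

Let $\kappa=k\ell$, and let $f$ be continuous with $-f''=k^2f$ on each edge. Its outgoing derivative at $u$ along $e=uv$ is $k(a_ef(v)-c_ef(u))$. So $f$ is an eigenfunction exactly when its vertex values satisfy $Mf=0$.

Let $n_\pm(M)$ count the positive and negative eigenvalues of $M$, and put $\operatorname{sig}M=n_+(M)-n_-(M)$. To *eliminate* vertices means to pass to the Schur complement. The signature of $M$ is that of the eliminated block plus that of the complement.

**Lemma 1.** *For a generic eigenfunction with all $\sin k\ell_e\ne0$,*
$$N(f)=\sum_e\lfloor k\ell_e/\pi\rfloor+n_-(M),\tag{1}$$
$$D:=\beta-2\sigma=\sum_{e=uv}\operatorname{sgn}\big(a_ef(u)f(v)\big)-\operatorname{sig}M.\tag{2}$$

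*Proof.* The space $H^1(\Gamma)$ is the direct sum of $\bigoplus_eH^1_0(e)$ and the continuous edgewise solutions of $-g''=k^2g$. The summands are orthogonal for the form $\int(g'^2-k^2g^2)$. On the second summand the form equals $k\,g\cdot Mg$. Adding the negative indices gives the standard formula (1).

The edge $e$ contains $j=\lfloor k\ell_e/\pi\rfloor$ or $j+1$ zeros of $f$. Since $\operatorname{sgn}a_e=(-1)^j$, the second case occurs exactly when $a_ef(u)f(v)<0$. Hence
$$\sigma=\#\{e:a_ef(u)f(v)<0\}-n_-(M).$$
As $\dim\ker M=1$, this is equivalent to (2). ∎

We use the following description of the law of $\sigma$ from [ABB1, §3 and Appendix A], which builds on [BaGa, CdV].

- The number $k^2>0$ is an eigenvalue exactly when $k\ell$ lies in a hypersurface $\Sigma$ of the torus. This is the zero set of a nonzero polynomial of degree at most two in each $e^{i\kappa_e}$.
- At a regular point of $\Sigma$, the components $\nu_e\ge0$ of the unit normal are proportional to the squared amplitudes of the eigenfunction on the edges.
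- With $|\Gamma|=\sum_e\ell_e$, the measure $\mu=\frac{\pi}{|\Gamma|}(2\pi)^{-E}(\nu\cdot\ell)\,d\mathrm{Area}$ on $\Sigma$ is a probability measure. For graphs without loops, generic points have full measure.
- The surplus is a function of the generic point $\kappa\in\Sigma$. For rationally independent lengths, the law of $\sigma$ is the law of this function under $\mu$.

The next lemma is a convenient form of the convex decomposition in [ABB2].

**Lemma 2.** *Fix an edge $e$, called the root, and choose the other coordinates of $\kappa$ independently and uniformly. Almost surely, exactly two values of $\kappa_e$ give a point of $\Sigma$. Choose one by a fair coin, and call the resulting law $\mathbb P_e$. Then*
$$\mu=\sum_e\frac{\ell_e}{|\Gamma|}\,\mathbb P_e,$$
*and (2) holds $\mathbb P_e$-almost surely.*

*Proof.* By the area formula, the measure $\mu_e=\frac12(2\pi)^{1-E}\nu_e\,d\mathrm{Area}$ is obtained by choosing the other coordinates uniformly and giving mass $\frac12$ to each regular point of $\Sigma$ above them. There are almost surely at most two such points, so $\mu_e$ has mass at most one. Since $\mu=\sum_e(\ell_e/|\Gamma|)\mu_e$ has mass one, so does each $\mu_e$. Thus $\mu_e=\mathbb P_e$.

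At generic points all $\nu_e$ are positive, so the measures $\mathbb P_e$ are mutually absolutely continuous. The event $\sin\kappa_{e'}=0$ is null under $\mathbb P_e$ for $e\ne e'$, hence under all of them. ∎

The following is the familiar analyticity argument behind Lloyd's model [Ll].

**Lemma 3.** *Let all $\kappa_e$ be independent and uniform. Then all principal minors of $M$ are almost surely nonzero. Let $B$ be the Schur complement of $M$ onto a set of vertices that all have degree $d$. For every real unit vector $y$, both $d^{-1}\,y\cdot By$ and $d\,y\cdot B^{-1}y$ are standard Cauchy.*

*Proof.* Put $z_e=e^{i\kappa_e}$. The $2\times2$ block that $e$ contributes to $M$ has eigenvectors $(1,\mp1)$ and eigenvalues
$$i\frac{z_e+1}{z_e-1},\qquad i\frac{z_e-1}{z_e+1}.$$
So $M$ extends holomorphically to the unit polydisc, has negative definite imaginary part there, and equals $-i\operatorname{diag}(\deg v)$ at the origin. In particular, its principal minors are nonzero rational functions.

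The matrices $B$ and $-B^{-1}$ also have negative definite imaginary part. Thus $F=d^{-1}y\cdot By$ and $F=-d\,y\cdot B^{-1}y$ both satisfy $\operatorname{Im}F<0$ and $F(0)=-i$. For $t>0$, the mean value property of the bounded holomorphic function $e^{-itF}$ gives $\mathbb Ee^{-itF}=e^{-t}$. ∎

## 3. Complete bipartite graphs: proof of Theorem A

For convenience we work with $K_{m,n+1}$, so that $\beta=(m-1)n$. Its vertices are $u=1,\dots,m$ and $w_0,\dots,w_n$. By edge transitivity, $\sigma$ has the same law under every $\mathbb P_e$. By Lemma 2, whatever the lengths, we may work under $\mathbb P_e$ with $e$ joining $w_0$ to vertex $1$.

Let $\kappa_i,c_i,a_i$ be the $m$-vectors of edge variables on the star at $w_i$. The stars $i=1,\dots,n$ are independent and uniform. Put
$$h_i=\sum_uc_{iu},\qquad B_i=\operatorname{diag}(c_i)-\frac{a_ia_i^T}{h_i},\qquad B=\sum_{i=1}^nB_i,$$
$$Y_i(x)=\operatorname{sgn}(h_i)\Big(\operatorname{sgn}(a_i\cdot x)\sum_u\operatorname{sgn}(a_{iu}x_u)-1\Big).$$
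The reflection $\kappa_i\mapsto-\kappa_i$ changes the signs of $B_i$ and of the function $Y_i$.

Normalize $f(w_0)=1$ and let $x=(f(u))_{u\le m}$. Then $f(w_i)=a_i\cdot x/h_i$. Eliminating $w_1,\dots,w_n$ reduces $Mf=0$ to
$$(B+\operatorname{diag}c_0)\,x=a_0,\qquad h_0=a_0\cdot x,\tag{3}$$
and (2) gives
$$\Big|D-\sum_{i=1}^nY_i(x)\Big|\le2m+1.\tag{4}$$
The difficulty is that $x$ depends on all the summands. We will show that it is almost determined by a small fraction of them.

### 3.1. The variance of one star

For independent uniform $\kappa_1,\dots,\kappa_m$, write $a_u=1/\sin\kappa_u$ and $s_u=\operatorname{sgn}a_u$. For $y\in\mathbb R^m\setminus\{0\}$ define
$$I(y)=\mathbb E\Big[\Big(\sum_us_u\Big)\operatorname{sgn}\Big(\sum_u|y_u|a_u\Big)\Big],\qquad q(y)=\frac{m+1-2I(y)}{m-1}.\tag{5}$$
If $y$ is deterministic and has no zero coordinate, expanding the square gives $\mathbb EY_1(y)^2=(m-1)q(y)$.

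**Lemma 4.** *For $m\ge3$, the function $q$ is continuous, scale invariant and nonconstant, and*
$$\frac{\sqrt m-1}{\sqrt m+1}\le q\le1.$$

*Proof.* Scale invariance is clear, and continuity follows from dominated convergence. Cauchy–Schwarz gives $I\le\sqrt m$.

Condition on the weights $|y_ua_u|$. Then $F(s)=\operatorname{sgn}\sum_u s_u|y_ua_u|$ is an odd monotone Boolean function. By monotonicity, $\mathbb E[s_uF]$ is the probability that flipping $s_u$ changes $F$. In terms of Walsh coefficients, therefore,
$$\sum_u\mathbb E[s_uF]=\sum_{A\subset\{1,\dots,m\}}|A|\,\hat F(A)^2\ge1.$$
Equality forces $F$ to be linear, hence equal to some $s_u$. This means that one weight exceeds the sum of the others. For $y=(1,\dots,1)$ and $m\ge3$, that fails with positive probability. So $I\ge1$ everywhere and $I(1,\dots,1)>1$, whereas $I(1,0,\dots,0)=1$. ∎

### 3.2. Two auxiliary lemmas

Define a random vector $b\in\mathbb R^m$ as follows. Take independent standard Cauchy variables $c^\circ_2,\dots,c^\circ_m$ and independent fair signs $s_1,\dots,s_m$, and put
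$$c_1^\circ=-\sum_{u\ge2}c^\circ_u,\qquad b_u=s_u\sqrt{1+(c_u^\circ)^2}.\tag{6}$$

**Lemma 5.** *Let $a$ be either the vector $a_1$ of the first star or the vector $b$. For every unit vector $g$ and $0<\delta<1$,*
$$\mathbb P(|g\cdot a|\le\delta)\le Cm\,\delta^{1/10},$$
*where $C$ is an absolute constant.*

*Proof.* Write $F=g\cdot a=\sum_ug_us_u\sqrt{1+c_u^2}$. Choose three indices that include $1$ and an index with $|g_u|\ge m^{-1/2}$. Condition on all signs and on the $c_u$ outside this triple. The remaining free coordinates (three for $a_1$, two for $b$) have joint density at most one.

Put $\rho=\delta^{-1/10}$. Outside an event of unconditional probability at most $Cm/\rho$, all three coordinates lie in $[-\rho,\rho]$.

The second derivative of $F$ in the direction $e_u-e_v$ is $\lambda_u+\lambda_v$, where $\lambda_u=g_us_u(1+c_u^2)^{-3/2}$. The three pairwise sums determine each $\lambda_u$ linearly. So at every point of the box, one of the three directions has $|F''|\ge\lambda:=C^{-1}m^{-1/2}\rho^{-3}$.

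On a line in such a direction, $\{|F''|\ge\lambda\}$ is semialgebraic of bounded complexity, hence a union of boundedly many intervals. In each interval, $\{|F|\le\delta\}$ has length at most $C\sqrt{\delta/\lambda}$. By Fubini's theorem the probability is at most
$$Cm/\rho+C\rho^2\sqrt{\delta/\lambda}\le Cm\,\delta^{1/10}.\qquad∎$$

**Lemma 6.** *For fixed $m\ge3$, the matrix $B/n$ converges in law to a symmetric random matrix $\mathbf B$ with*
$$\mathbb Ee^{i\operatorname{tr}(T\mathbf B)}=e^{-\Psi(T)},\qquad\Psi(T)=\mathbb E\frac{|b\cdot Tb|}{b_1^2}\qquad(T=T^T).$$
*Its law has a density and full support in the space of symmetric matrices.*

*Proof.* First, $\mathbb E[b_u^2/b_1^2]=1$. Indeed, multiplying the density in (6) by $b_u^2/b_1^2$ simply exchanges the roles of $1$ and $u$. Averaging over the signs gives $\Psi(yy^T)=1$ for every unit vector $y$. In particular, $\Psi$ is a finite seminorm.

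Put $X_T=\operatorname{tr}(TB_1)$. Let $\psi(t)$ be either $1-\cos t$ or $\min(1,t^2)$, and let $K_\psi=\pi^{-1}\int\psi(t)t^{-2}dt$. Let $A_\rho$ be the event that the Cauchy coordinates with indices $2,\dots,m$ all lie in $[-\rho,\rho]$.

On $A_\rho$, the formula for $B_1$ gives $|X_T|\le C_{\rho,T}(1+1/|h_1|)$. Integrate first in $c_{11}$. The region $|h_1|\ge1$ contributes $O(1/n)$ to $n\mathbb E[\psi(X_T/n);A_\rho]$. In the region $|h_1|<1$, substitute $h_1=t/n$. Then $X_T/n\to-b\cdot Tb/t$, and the density of $c_{11}$ tends to $1/(\pi b_1^2)$. Dominated convergence, with majorant $C\min(1,t^{-2})$, gives
$$n\,\mathbb E[\psi(X_T/n);A_\rho]\longrightarrow K_\psi\,\mathbb E\big[|b\cdot Tb|/b_1^2;A_\rho\big].$$

If $T=yy^T$ with $\|y\|=1$, then $X_T$ is standard Cauchy by Lemma 3. So $n\mathbb E\psi(X_T/n)\to K_\psi=K_\psi\Psi(T)$. Subtracting, we find
$$\lim_{\rho\to\infty}\limsup_{n\to\infty}\ n\,\mathbb E\big[\min(1,X_T^2/n^2);A_\rho^c\big]=0$$
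for these $T$. The same then holds for their finite linear combinations, that is, for all symmetric $T$.

Since $K_{1-\cos}=1$, we obtain $n\mathbb E[1-\cos(X_T/n)]\to\Psi(T)$. The law of $X_T$ is symmetric, so Lévy's continuity theorem gives the convergence.

Suppose $\Psi(T)=0$. Varying the signs in $b$ shows that $T$ is diagonal. Then $\sum_uT_{uu}(1+c_u^2)=0$ whenever $\sum_uc_u=0$. Taking $c=0$ and $c=e_u-e_v$ gives $T_{uu}+T_{vv}=0$ for all $u\neq v$. As $m\ge3$, this forces $T=0$.

So $\Psi$ is a norm, $e^{-\Psi}$ is integrable, and $\mathbf B$ has a density. The average of two independent copies of $\mathbf B$ has the law of $\mathbf B$, so the support is convex. It lies in no half-space, because every nonzero linear functional of $\mathbf B$ is Cauchy. Hence the support is the whole space. ∎

### 3.3. Decoupling $x$ from most of the stars

Put $R=n^{1/100}$ and $\eta=n^{-1/3}$. Assume that $n$ is large and $3\le m\le R^{1/4}$. The symbol $\varepsilon$ denotes a bound $Cm^Cn^{-\gamma}$, with absolute constants $C,\gamma>0$ that may change between occurrences.

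Lemma 3, polarization and a union bound over the matrix entries give
$$\mathbb P(\|B_1\|>R)+\mathbb P(\|B\|>nR)+\mathbb P(\|B^{-1}\|>R/n)\le Cm^3/R.\tag{7}$$

**Step 1: the root star.** Construct $b$ as in (6) from the free edges of star $0$, so that $b_u=a_{0u}$ for $u\ge2$, together with an additional fair sign $s_1$. Then $b$ is independent of the stars $1,\dots,n$. The event
$$\Omega_1=\{\|b\|\le R,\ \|B\|\le nR,\ \|B^{-1}\|\le R/n\}$$
has probability at least $1-\varepsilon$ and does not depend on $s_1$.

Work on $\Omega_1$ and consider values of the root variable with $|c_{01}-c_1^\circ|\le1$. Then $\|c_0\|\le\|a_0\|\le2R$ and $\|(B+\operatorname{diag}c_0)^{-1}\|\le2R/n$. The system (3) is solvable exactly when
$$c_{01}-c_1^\circ=a_0\cdot(B+\operatorname{diag}c_0)^{-1}a_0 .$$
The right side has absolute value at most $8R^3/n$. By the intermediate value theorem, for each sign of $a_{01}$ there is a solution with $|c_{01}-c_1^\circ|\le8R^3/n$.

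These are the two solutions in Lemma 2. We use $s_1$ as the coin in that lemma, in such a way that $\operatorname{sgn}a_{01}=s_1$ on $\Omega_1$. Then $\|a_0-b\|\le8R^3/n$. With $x^*=B^{-1}b$, the resolvent identity gives
$$\|x-x^*\|\le CR^4n^{-2}\quad\text{on }\Omega_1 .$$

**Step 2: removing the light stars.** Call $i\in\{1,\dots,n\}$ *light* if $\|B_i\|\le R$, and *heavy* otherwise. Write $\mathcal L$ and $\mathcal H$ for the two index sets, and put $B^\circ=\sum_{i\in\mathcal H}B_i$. By (7), $\mathbb E|\mathcal H|\le\varepsilon n$, and each star is light with probability at least $\frac12$.

The matrices $B_i\mathbf 1_{i\in\mathcal L}$ are independent and centred, so $\mathbb E\|B-B^\circ\|_{HS}^2\le nmR^2$. Hence
$$\Omega_2=\{\|B-B^\circ\|\le\sqrt n\,R^2\}$$
has probability at least $1-\varepsilon$. On $\Omega_1\cap\Omega_2$, the matrix $B^\circ$ is invertible and
$$\|(B^\circ)^{-1}b-x^*\|\le2R^5n^{-3/2}.$$
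Define $x^\circ=(B^\circ)^{-1}b$ if this vector exists and has no zero coordinate. Otherwise put $x^\circ=(1,\dots,1)$.

We have $x_u^*=(B^{-1}e_u)\cdot b$ and $\|B^{-1}e_u\|\ge1/\|B\|$. Applying Lemma 5 conditionally on $B$ shows that
$$\Omega=\Omega_1\cap\Omega_2\cap\{\min_u|x^*_u|\ge\eta/(nR)\}$$
has probability at least $1-\varepsilon$. Also $\|x^*\|\ge1/(nR)$ on $\Omega$, and $R^5n^{-3/2}=o(\eta/(nR))$. Therefore, on $\Omega$,
$$\operatorname{sgn}x_u=\operatorname{sgn}x_u^\circ\ \text{ for all }u,\qquad\|x-x^\circ\|\le\eta\|x^\circ\|.$$

Let $\mathcal F$ be generated by $b$, the set $\mathcal H$ and the heavy stars. Then $x^\circ$ is $\mathcal F$-measurable. Given $\mathcal F$, the light stars are independent, each with the uniform law conditioned on being light.

**Step 3: replacing $x$ by $x^\circ$.** Put
$$D^\circ=\sum_{i\in\mathcal L}Y_i(x^\circ),\qquad\mathcal J=\{i\in\mathcal L:\ |a_i\cdot x^\circ|\le\eta\|a_i\|\,\|x^\circ\|\}.$$
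On $\Omega$ we have $Y_i(x)=Y_i(x^\circ)$ for all $i\in\mathcal L\setminus\mathcal J$. Conditioning on $\mathcal F$ and using Lemma 5,
$$\mathbb E|\mathcal J|\le2n\big(\mathbb P(\|a_1\|>R)+Cm(\eta R)^{1/10}\big)\le\varepsilon n.$$
For an index set $A$, let $Y_A^*=\sup_{y}|\sum_{i\in A}Y_i(y)|$. By (4),
$$|D-D^\circ|\le2m+1+Y^*_{\mathcal H}+2Y^*_{\mathcal J}+2Y^*_{\mathcal L}\mathbf 1_{\Omega^c}.$$

Let $A$ be any of $\mathcal H,\mathcal J,\mathcal L$. For a fixed set $A_0$, the event $\{A=A_0\}$ is invariant under the reflections $\kappa_i\mapsto-\kappa_i$ with $i\in A_0$. So we may multiply the summands in $Y_A^*$ by independent fair signs without changing its law.

The vector $(Y_i(y))_{i\le n}$ depends on $y$ only through the signs of $n+m$ linear forms on $\mathbb R^m$. It therefore takes at most $(2n+2m+1)^m$ values. Since $|Y_i|\le m+1$, Hoeffding's inequality and a union bound give
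$$\mathbb E(Y_A^*)^4\le C(m^3\log n)^2\,\mathbb E|A|^2\le C(m^3\log n)^2\,n\,\mathbb E|A|.$$
Apply this to the three sets, using Cauchy–Schwarz for the term containing $\mathbf 1_{\Omega^c}$. The result is
$$\|D-D^\circ\|_{L^2}\le\varepsilon\sqrt n .$$

**Step 4: a conditional central limit theorem.** Given $\mathcal F$, the variable $D^\circ$ is a sum of $|\mathcal L|$ independent symmetric variables bounded by $m+1$. Conditioning a star to be light changes $\mathbb EY_1(y)^2$ by at most $(m+1)^2\,\mathbb P(\|B_1\|>R)$. Thus $V=\mathbb E[(D^\circ)^2\mid\mathcal F]/\beta$ satisfies $\mathbb E|V-q(x^\circ)|\le\varepsilon$. Taylor expansion of each factor gives
$$\Big|\mathbb E\big[e^{itD^\circ/\sqrt\beta}\mid\mathcal F\big]-e^{-t^2V/2}\Big|\le Ct^4m^2/n .$$

Choose $c>0$ so small that all these errors tend to zero when $m\le(n+1)^c$. Since $X=-D/\sqrt\beta$, we conclude that
$$\mathbb Ee^{itX}=\mathbb Ee^{-t^2q(x^\circ)/2}+o(1),\qquad\mathbb EX^2=\mathbb Eq(x^\circ)+o(1).\tag{8}$$

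### 3.4. Conclusion

If $m\to\infty$, then $q\to1$ uniformly by Lemma 4, and (8) proves part 2.

Now fix $m\ge3$. By Step 2, $nx^\circ-(B/n)^{-1}b\to0$ in probability. Lemma 6 gives
$$nx^\circ\Rightarrow\zeta:=\mathbf B^{-1}b,\qquad\mathbf B\text{ and }b\text{ independent}.\tag{9}$$
By (8) and Lemma 4, the limiting variance is $q(\zeta)$.

It remains to show that $q(\zeta)$ is not constant. Fix $b$, and take any $y$ with $y\cdot b\ne0$. Let $\Pi$ be the orthogonal projection onto $y^\perp$. The symmetric matrix $bb^T/(b\cdot y)+\Pi$ maps $y$ to $b$. It is invertible: a kernel vector is orthogonal to $b$, hence lies in $\ker\Pi=\mathbb Ry$, hence is zero.

Since $\mathbf B$ has full support, it follows that $\zeta$ has full support in $\mathbb R^m$. As $q$ is continuous and nonconstant, $q(\zeta)$ is not almost surely constant. This proves Theorem A. ∎

## 4. Planar cubic graphs: proof of Theorem B

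### 4.1. Rooted graphs and bridges

Let $G$ be connected, let $o$ be a vertex, and take all $\kappa_e$ independent and uniform. Let $g$ satisfy $g(o)=1$ and $(Mg)(v)=0$ for $v\ne o$.

By Lemma 3, $g$ is almost surely well defined. It is also almost surely nowhere zero. Indeed, its values are rational functions of the $e^{i\kappa_e}$, and they tend to $1$ when all $\kappa_e$ are equal and tend to $0$.

Let $M^o$ be $M$ with row and column $o$ deleted, and define
$$D(G,o)=\sum_{e=uv}\operatorname{sgn}\big(a_eg(u)g(v)\big)-\operatorname{sig}M^o .$$
This variable is bounded and has the parity of $\beta(G)$. It is symmetric, as one sees from $\kappa\mapsto-\kappa$. For an edge $e$, write $D(G,e)$ for the variable (2) under $\mathbb P_e$.

Local surpluses for parts of a graph separated by bridges were introduced in [ABB1]. Once the root is fixed, such parts contribute independently.

**Lemma 7.** *Let $e'=uv$ be a bridge of $G$, and let $G'$ be the component of $G-e'$ containing $v$. Let the root $r$, a vertex or an edge, lie in the other component. Let $G/G'$ be the graph obtained by collapsing $G'$ to a leaf. Then*
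$$D(G,r)\overset{d}=D(G/G',r)+D(G',v),$$
*with independent summands.*

*Proof.* Eliminate the vertices of $G'$ other than $v$. The edge terms of $G'$, minus the signature of the eliminated block, give exactly $D(G',v)$. The diagonal entry at $v$ becomes $c_{e'}+h$, where $h$ depends only on the variables in $G'$.

Now eliminate $v$. Since $f(v)=a_{e'}f(u)/(c_{e'}+h)$, the edge term of $e'$ is $\operatorname{sgn}(c_{e'}+h)$, which cancels the sign of the pivot. In the remaining matrix, the summand $c_{e'}$ at $u$ has been replaced by
$$c_{e'}-\frac{a_{e'}^2}{c_{e'}+h}=\cot(\kappa_{e'}+\operatorname{arccot}h).$$
This is standard Cauchy, and it is independent of the variables in $G'$ and of all other free variables. The same computation applies to $G/G'$, with $h=0$. For an edge root, the two admissible values of $\kappa_r$ are determined by the remaining matrix. The claim follows. ∎

### 4.2. A block whose variance depends on the root

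Let $\Theta$ consist of two vertices $u,v$ joined by paths $P_1,P_2,P_3$ with $0$, $1$ and $2L+1$ interior vertices respectively. Let $z$ be the neighbour of $u$ on $P_3$, and let $z'$ be the middle vertex of $P_3$. Let $\Theta^*$ be $\Theta$ with a leaf attached to each interior vertex of the paths.

**Proposition 8.** *For sufficiently large $L$,*
$$\mathbb ED(\Theta^*,z')^2<\mathbb ED(\Theta^*,z)^2.$$

*Proof.* Let the root $o$ be an interior vertex of $P_3$, with $i$ vertices strictly between $o$ and $u$, and $j$ strictly between $o$ and $v$. Write $D=D(\Theta^*,o)$.

**Step 1: reduction to three vertices.** Eliminate the leaves. As in Lemma 7, each leaf's edge term cancels the sign of its pivot. Next eliminate the interior path vertices other than $o$, one at a time.

Suppose such a vertex $w$ has pivot $h$ and edges of weights $\alpha,\alpha'$ to vertices $y,y'$. Then $g(w)=(\alpha g(y)+\alpha'g(y'))/h$, and checking signs gives
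$$\operatorname{sgn}(\alpha g(y)g(w))+\operatorname{sgn}(\alpha'g(y')g(w))-\operatorname{sgn}h=\operatorname{sgn}\Big(\frac{\alpha\alpha'}h\,g(y)g(y')\Big).\tag{10}$$
So $D$ is unchanged when the two edges are replaced by one of weight $\alpha\alpha'/h$.

We are left with the vertices $o,u,v$. There are edges $ou$ and $ov$ of weights $p_u,p_v$, two edges $uv$ of weights $t_1,t_2$, and diagonal entries $d_u,d_v$. Put
$$t=t_1+t_2,\qquad r_u=\frac{p_ud_v}{p_v},\qquad r_v=\frac{p_vd_u}{p_u},\qquad\Delta=d_ud_v-t^2=r_ur_v-t^2.$$
Then $g(u)=p_v(t+r_u)/\Delta$ and $g(v)=p_u(t+r_v)/\Delta$.

Merge the parallel edges using $\operatorname{sgn}t_1+\operatorname{sgn}t_2=\operatorname{sgn}t+\operatorname{sgn}(t_1t_2t)$, and apply (10) twice to the resulting triangle. This gives
$$D=\operatorname{sgn}(p_up_vt\Delta)+\operatorname{sgn}\big(t_1t_2t\,g(u)g(v)\big).$$
Consequently
$$D^2=2+2\operatorname{sgn}(t_1t_2)\operatorname{sgn}\big[(t+r_u)(t+r_v)(r_ur_v-t^2)\big].$$

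**Step 2: an exact formula for the variance.** For $k=1,2$, adding $\pi$ to one edge variable of $P_k$ changes the sign of $t_k$ and fixes the other reduced weights and diagonal entries. We may therefore average over the four signs of $(t_1,t_2)$.

Averaging the last sign factor above over $t\mapsto-t$ gives
$$1-\mathbf 1_{|t|>|r_u|}-\mathbf 1_{|t|>|r_v|}.$$
Moreover, $|t|=|t_1|+|t_2|$ if $t_1t_2>0$, and $|t|=\big||t_1|-|t_2|\big|$ otherwise. Hence
$$\mathbb ED^2=2-\mathbb P(\triangle_u)-\mathbb P(\triangle_v),\tag{11}$$
where $\triangle_u$ is the event that $|t_1|,|t_2|,|r_u|$ satisfy the triangle inequalities, and $\triangle_v$ is defined likewise. (Polygon conditions also occur in the magnetic Morse theory of Alon and Goresky [AG].)

**Step 3: a random walk.** Give each edge the length $\kappa_e$. Let $\tilde g$ be the continuous solution of $-\tilde g''=\tilde g$ with $\tilde g(o)=1$, $\tilde g(u)=0$, and Kirchhoff conditions at all other vertices. Then $\tilde g(v)=p_v/d_v$, so the three outgoing derivatives at $u$ are
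$$\frac{p_v}{d_v}\,(t_1,t_2,r_u).$$
Thus $\triangle_u$ says that the amplitudes $(\tilde g^2+\tilde g'^2)^{1/2}$ on the three edges at $u$ form a triangle.

Split $u$ into three Dirichlet leaves. This gives a tree rooted at $o$. Let $\tau_e=\tilde g'/\tilde g$ at the end of $e$ nearer the root, with the derivative directed away from the root. Then
$$\tau_e=\tan(\kappa_e+\arctan\bar\tau_e),$$
where $\bar\tau_e$ is the sum of $\tau$ over the children of $e$. At a Neumann leaf $\bar\tau_e=0$, and at a Dirichlet leaf $\bar\tau_e=\infty$. Revealing the edges from the leaves towards the root shows that the $\tau_e$ are independent standard Cauchy variables.

Consider a non-root vertex whose child edges have slopes $\tau_1,\tau_2$. The amplitude of the first child divided by that of the parent is
$$\Big(\frac{1+\tau_1^2}{1+(\tau_1+\tau_2)^2}\Big)^{1/2}.$$
The logarithm of this ratio has finite variance. Its mean is strictly negative, because $\tau_1+\tau_2\overset d=2\tau_1$. Let $U,U'$ be independent random walks with this step law, starting at $0$.

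Up to a common factor, the amplitudes at $u$ along $P_1,P_2,P_3$ have the joint law of
$$e^{U'_j}Q_1,\qquad e^{U'_j}Q_2,\qquad e^{U_i+W}.$$
Here, with further independent standard Cauchy variables $\tau_1,\dots,\tau_6$,
$$Q_1^2=\frac{1+\tau_1^2}{1+(\tau_1+\tau_2)^2},\qquad Q_2^2=\frac{1+\tau_2^2}{1+(\tau_1+\tau_2)^2}\cdot\frac{1+\tau_3^2}{1+(\tau_3+\tau_4)^2},\qquad e^{2W}=\frac{1+\tau_5^2}{1+\tau_6^2}.$$
Put $\varphi(y)=\mathbb P\big(|Q_1-Q_2|<e^{y+W}<Q_1+Q_2\big)$. Arguing in the same way at $v$, we turn (11) into
$$\mathbb ED^2=2-\mathbb E\varphi(U_i-U_j')-\mathbb E\varphi(U_j-U_i').\tag{12}$$

**Step 4: comparing the two roots.** The variable $W$ has an almost everywhere positive density on $\mathbb R$. So $\varphi$ is continuous and strictly positive.

The logarithm of the modulus of a nonzero rational function of independent Cauchy variables is integrable. Indeed, the substitution $\tau=\tan(\theta/2)$ reduces this to the integrability of $\log|P|$ for a nonzero trigonometric polynomial $P$. Applying it to $e^{2W}$, $Q_1^2$, $Q_2^2$ and $Q_1^2-Q_2^2$ shows that $W$ and $\log|Q_1\pm Q_2|$ are integrable. Markov's inequality now gives $\varphi(y)\le C/|y|$.

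For $o=z$ we have $(i,j)=(0,2L)$. The drift is nonzero, so by Chebyshev's inequality $|U_{2L}|\ge c_1L$ with probability $1-O(1/L)$, for some $c_1>0$. By (12),
$$\mathbb ED(\Theta^*,z)^2\ge2-C/L.$$

For $o=z'$ we have $i=j=L$. With probability at least $\frac12$, the variable $U_L$ lies in one of $O(\sqrt L)$ fixed unit intervals. Cauchy–Schwarz gives $\mathbb P(|U_L-U_L'|\le1)\ge c_2/\sqrt L$ with $c_2>0$. Since $\min_{[-1,1]}\varphi>0$, there is $c_3>0$ such that
$$\mathbb ED(\Theta^*,z')^2\le2-c_3/\sqrt L.$$
The two estimates prove the proposition. ∎

### 4.3. The chain

Fix $L$ as in Proposition 8. A *cap* is $K_4$ with one edge subdivided, rooted at the subdividing vertex.

Take copies $\Theta_1,\dots,\Theta_n$ of $\Theta$, and join the vertex $z'$ of $\Theta_j$ to the vertex $z$ of $\Theta_{j+1}$ by an edge. Join each remaining vertex of degree two to the root of its own cap. The resulting graph $\Gamma_n$ is simple, planar and cubic. It has $2Ln+2$ caps, and $\beta=(6L+2)n+6$.

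Let $v_z$, $v_{z'}$ and $v_{\rm cap}$ be the variances of $D(\Theta^*,z)$, $D(\Theta^*,z')$ and $D$ for the rooted cap. A cap has Betti number $3$, so its $D$ is odd and $v_{\rm cap}\ge1$.

Give the index $j$ to the edges of $\Theta_j$, of its caps and their bridges, and to the bridge leading to $\Theta_{j+1}$. Suppose $e$ has index $j$. By repeated use of Lemma 7, $D(\Gamma_n,e)$ is distributed as a uniformly bounded term plus an independent sum of

- $n-j+O(1)$ copies of $D(\Theta^*,z)$,
- $j+O(1)$ copies of $D(\Theta^*,z')$,
- $2Ln+O(1)$ copies of the cap variable.

All these variables are bounded and symmetric. Hence, uniformly in $e$,
$$\mathbb E_e\,e^{itX}=e^{-t^2s(j/n)/2}+o(1),\qquad\mathbb E_eX^2=s(j/n)+o(1),$$
where
$$s(\theta)=\frac{(1-\theta)v_z+\theta v_{z'}+2Lv_{\rm cap}}{6L+2}.$$
This function is affine and positive, and it is nonconstant by Proposition 8. Put $[s_-,s_+]=s([0,1])$.

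Let $\pi_n$ be the probability measure that gives the point $j/n$ the fraction of the total length carried by edges of index $j$. If $\pi_n$ converges weakly to the law of a random variable $\theta$, then Lemma 2 shows that the limiting variance is $s(\theta)$.

For almost equal lengths, $\theta$ is uniform on $[0,1]$, which proves part 1. Rationally independent vectors are dense among all length vectors, so $\pi_n$ can be made to converge to any probability measure on $[0,1]$. This proves part 2. ∎

## 5. The Neumann surplus: proof of Theorem C

Let $\alpha=\arctan\frac12$. For $j=1,\dots,\beta$, join vertices $u_j$ and $v_j$ by two edges, of lengths $2\alpha$ and $3\pi/2$. For $j<\beta$, join $v_j$ to $u_{j+1}$ by an edge of length $2\alpha$. Attach pendant edges of length $\alpha$ at $u_1$ and $v_\beta$. The graph has Betti number $\beta$, two leaves and $3\beta-1$ non-pendant edges.

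On a non-pendant edge of length $\ell$, put $f(x)=\cos(x-\ell/2)/\cos(\ell/2)$. On a pendant edge, with the leaf at $x=\ell$, put $f(x)=\cos(x-\ell)/\cos\ell$. At each interior vertex $f=1$, and the outgoing derivatives are $\frac12,\frac12,-1$. So $f$ is an eigenfunction with eigenvalue $1$. It has $3\beta-1$ critical points inside edges.

Since $Mf=0$, the matrix $\operatorname{diag}(f)\,M\operatorname{diag}(f)$ is the discrete Laplacian with edge weights $a_ef(u)f(v)$. Each pair of parallel edges has total weight $\frac54-1>0$, and all other weights are positive. Hence $M$ is positive semidefinite with a one-dimensional kernel, and $f$ is generic. By (1), $N(f)=\beta$, so
$$\omega=2\beta-1.$$

Now replace each length $\ell$ by $2\pi-\ell$, and use the same formulas for $f$. The vertex values are unchanged, while the outgoing derivatives and $M$ change sign. There are $2\beta+2$ vertices and $2\beta+1$ edges longer than $\pi$, so (1) gives $N(f)=4\beta+2$. Each of the $3\beta+1$ edges contains exactly one critical point in its interior. Therefore
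$$\omega=-\beta-1=1-\beta-|\partial\Gamma|.\qquad∎$$
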